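\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\calf{\mathcal F}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\one{\mathbf 1}

\begin{document}

\title{The Bismut-Elworthy formula for quadratic BSDEs:\\ a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Masiero's Bismut-Elworthy formula for a Markovian backward stochastic differential equation with generator quadratic in $Z$. The forward process takes values in a Hilbert space and has non-degenerate additive noise. One shift of the noise, which makes two forward trajectories meet, yields both the a priori estimates and the Bismut weight. We do not approximate the coefficients, differentiate the backward equation, or use the formula for Lipschitz generators. The proof covers bounded measurable final data and non-differentiable generators.
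\end{abstract}

\section{Introduction}

This paper is concerned with the derivative, with respect to the initial state $x$, of the solution of a backward stochastic differential equation (BSDE) with quadratic generator. The state evolves in a Hilbert space $H$ according to
\begin{equation}\label{forward}
dX_r=AX_r\,dr+F(r,X_r)\,dr+G(r)\,dW_r,\quad r\in[t,T],\qquad X_t=x,
\end{equation}
where $W$ is a cylindrical Wiener process and $G(r)$ is boundedly invertible. The backward equation is
\begin{equation}\label{backward}
dY_r=-\psi(r,X_r,Y_r,Z_r)\,dr+\<Z_r,dW_r\>,\quad r\in[t,T],\qquad Y_T=\phi(X_T).
\end{equation}
We write $(X^{t,x},Y^{t,x},Z^{t,x})$ when the initial data matter. For $h\in H$ and $s>t$ set
\begin{equation}\label{defU}
U^{h,t,x}_s=\frac1{s-t}\int_t^s\<G^{-1}(r)\nabla_xX^{t,x}_rh,dW_r\>.
\end{equation}
The classical formula of Bismut and Elworthy-Li \cite{Bi,EL} reads $\nabla_x\E[\phi(X^{t,x}_T)]h=\E[\phi(X^{t,x}_T)U^{h,t,x}_T]$. Its nonlinear version is
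\begin{equation}\label{Bismut}
\E\big[\nabla_xY^{t,x}_sh\big]
=\E\int_s^T\psi(r,X^{t,x}_r,Y^{t,x}_r,Z^{t,x}_r)\,U^{h,t,x}_r\,dr
+\E\big[\phi(X^{t,x}_T)U^{h,t,x}_T\big].
\end{equation}
Fuhrman and Tessitore \cite{FTB} proved it for $\psi$ Lipschitz in $z$. Masiero \cite[Theorem 4.1]{Mas} extended it to differentiable $\psi$ with quadratic growth in $z$ and bounded continuous $\phi$, and removed the differentiability of $\psi$ in \cite[Theorem 5.1]{Mas}.

The proof in \cite{Mas} regularizes the data and applies the formula of \cite{FTB}, which is legitimate by the differentiability theory for quadratic BSDEs of Briand and Confortola \cite{BC}. The passage to the limit requires $L^p$ stability results for $Z$ and the bound $|Z_r|\le C(T-r)^{-1/2}$. This bound is obtained from the differentiated BSDE, in the manner of \cite{DHB,Ri}. The extension to Banach spaces in \cite{ABM} follows the same scheme.

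We work instead with the given equation. If $X$ and $\bar X$ are two forward trajectories and $a$ decreases linearly from $1$ to $0$, then $X+a(\bar X-X)$ solves the forward equation for a shifted noise. We use this fact twice.
\begin{itemize}
\item When the trajectories meet at time $T$, the two BSDEs have the same final value, and linearizing their difference gives a Lipschitz estimate. The Markov property of $Y$ and the bound on $Z$ follow from it.
\item When they meet at an earlier time $r$, the two solutions agree from $r$ on. So a change of $x$ affects the expectation of the generator at time $r$ only through a Girsanov density. The derivative of this density is $U^{h,t,x}_r$, and \eqref{Bismut} follows.
\end{itemize}
Besides standard stochastic calculus, we take from the literature only what is needed to state \eqref{Bismut}: the forward equation is well posed, and the backward equation has a bounded solution.

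The tools have a history. Obtaining derivative formulas from the Girsanov theorem goes back to \cite{Bi}, and coupling by change of measure was developed in \cite{ATW,Wa}. Closest to our Lipschitz estimate is the work of Song \cite{So}, who combined such a coupling with linearization to get gradient estimates for Lipschitz BSDEs in finite dimension. See \cite{FRZ} for Bismut type formulas for BSDEs deduced from formulas for the forward equation, and \cite{MPR} for shifts of BSDE solutions on Wiener space. Linearizing a quadratic BSDE under a BMO change of measure is an idea of \cite{HIM}, and reading $Z$ from a joint quadratic variation is an idea used in \cite{FT}. Our contribution is the arrangement in which one coupling replaces the whole approximation scheme.

Section \ref{sec-forward} constructs the coupling and Section \ref{sec-fbsde} derives the a priori estimates. In Section \ref{sec-Bismut} we prove the formula and then recover the two corollaries that accompany it in \cite{Mas}.

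\section{Notations and preliminaries on the forward equation}\label{sec-forward}

Let $H$ and $\Xi$ be real separable Hilbert spaces, with $\Xi^*$ identified with $\Xi$. Let $W$ be a cylindrical Wiener process in $\Xi$ on a complete probability space $(\Omega,\calf,\P)$. Its augmented natural filtration is $(\calf_t)$, and $\E_t=\E[\,\cdot\mid\calf_t]$. For processes, ``a.e.'' refers to $dr\otimes d\P$. The letter $C$ stands for constants depending only on $T$, $A$ and the constants in Hypotheses \ref{hyp-forward} and \ref{hyp-backward}.

We shall use the following chain rule. If $f$ is Lipschitz and G\^ateaux differentiable at $y$, then
\begin{equation}\label{chain}
k_\eps/\eps\to k\quad\Longrightarrow\quad \big(f(y+k_\eps)-f(y)\big)/\eps\to\nabla f(y)k,
\end{equation}
because replacing $k_\eps$ by $\eps k$ changes the numerator by $o(\eps)$.

\subsection{The forward equation}

Our assumptions on \eqref{forward} are those of \cite{Mas}.

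\begin{hypothesis}\label{hyp-forward}
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup $(e^{tA})$ on $H$.
\item $F:[0,T]\times H\to H$ is measurable and $F(\cdot,0)$ is bounded. The maps $F(t,\cdot)$ are Lipschitz uniformly in $t$, and G\^ateaux differentiable with strongly continuous derivative.
\item $G:[0,T]\to L(\Xi,H)$ is strongly measurable, each $G(t)$ is invertible, and $|G(t)|+|G^{-1}(t)|$ is bounded. For some $c>0$ and $\gamma\in[0,1/2)$, the Hilbert-Schmidt norm of $e^{sA}G(t)$ is at most $cs^{-\gamma}$ for all $s>0$ and $t\in[0,T]$.
\end{enumerate}
\end{hypothesis}

Equation \eqref{forward} then has a unique continuous mild solution \cite{DZ,FT}. The noise cancels in the difference of two solutions, so the Gronwall lemma applies path by path. In particular, pathwise uniqueness persists when a drift $G(r)u_r$ is added, for any predictable $u$ with bounded paths. If $X$ solves the original equation on $[s,T]$ and $\bar X$ solves the one with this extra drift, then
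\begin{equation}\label{gronwall}
|\bar X_r-X_r|\le C\Big(|\bar X_s-X_s|+\int_s^r|u_\sigma|\,d\sigma\Big),\qquad r\in[s,T].
\end{equation}
The quotients $(X^{t,x+\eps h}_r-X^{t,x}_r)/\eps$ are thus bounded by $C|h|$. By \eqref{chain} and the Gronwall lemma they converge pathwise to the solution of
\begin{equation}\label{variation}
\nabla_xX^{t,x}_rh=e^{(r-t)A}h+\int_t^re^{(r-\sigma)A}\nabla F(\sigma,X^{t,x}_\sigma)\nabla_xX^{t,x}_\sigma h\,d\sigma .
\end{equation}
The It\^o isometry and Doob's inequality give
\begin{equation}\label{boundU}
\|U^{h,t,x}_r\|_{L^2}\le C|h|(r-t)^{-1/2},\qquad \sup_{r\in[m,T]}|U^{h,t,x}_r|\in L^2\quad\text{for }m>t.
\end{equation}

\begin{lemma}\label{lem-coupling}
Let $s<\tau\le T$, and let $X$ and $X+\Delta$ be mild solutions of the forward equation on $[s,T]$, with arbitrary $\calf_s$-measurable values at time $s$. Put $a_r=(\tau-r)^+/(\tau-s)$. Define $w_r=0$ outside $(s,\tau]$ and, on $(s,\tau]$,
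\begin{equation}\label{defw}
\begin{split}
G(r)w_r=-\frac{\Delta_r}{\tau-s}&+a_r\big[F(r,X_r+\Delta_r)-F(r,X_r)\big]\\
&-\big[F(r,X_r+a_r\Delta_r)-F(r,X_r)\big].
\end{split}
\end{equation}
Then $|w_r|\le C|\Delta_s|/(\tau-s)$. The process $X+a\Delta$ solves the forward equation with the extra drift $G(r)w_r$, starts from $X_s+\Delta_s$, and equals $X$ on $[\tau,T]$.
\end{lemma}

\begin{proof}
The bound follows from $|\Delta_r|\le C|\Delta_s|$. Let $f_\sigma=F(\sigma,X_\sigma+\Delta_\sigma)-F(\sigma,X_\sigma)$. By the mild equation, $\sigma\mapsto e^{(r-\sigma)A}\Delta_\sigma$ is absolutely continuous on $[s,r]$ with derivative $e^{(r-\sigma)A}f_\sigma$. The product rule gives
\[
a_r\Delta_r=e^{(r-s)A}\Delta_s+\int_s^re^{(r-\sigma)A}(\dot a_\sigma\Delta_\sigma+a_\sigma f_\sigma)\,d\sigma .
\]
Add the mild equation for $X$ and use \eqref{defw}.
\end{proof}

\subsection{Shifts of the noise}

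A \emph{control} is a bounded predictable process $u$ with values in $\Xi$. We set
\[
W^u_r=W_r+\int_0^ru_\sigma\,d\sigma,\qquad
R^u=\exp\Big(-\int_0^T\<u_r,dW_r\>-\frac12\int_0^T|u_r|^2dr\Big).
\]
By the Girsanov theorem, $W^u$ is a cylindrical Wiener process under $R^u\P$.

View $W$ as a sequence of real Brownian motions. An $\calf_T$-measurable variable $V$ is a.s.\ a Borel function $\Phi(W)$ of the path, and we define its \emph{shift} by $V^u=\Phi(W^u)$. Predictable processes are shifted in the same way, using non-anticipating functions. The choice of $\Phi$ does not matter, because $W^u$ and $W$ have equivalent laws under $\P$. The shifted objects, together with $W^u$, have under $R^u\P$ the joint law that the original ones have under $\P$. Since stochastic integrals are unaffected by an equivalent change of measure, we have the following facts.
\begin{itemize}
\item[(S1)] $\E V=\E[R^uV^u]$ for integrable $V$.
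\item[(S2)] If $V$ is $\calf_s$-measurable, then $V^u$ depends only on $u|_{[0,s]}$.
\item[(S3)] Shifting preserves almost sure bounds. It turns a solution of \eqref{forward}--\eqref{backward} into a solution of the same equations with $dW_r+u_r\,dr$ in place of $dW_r$.
\end{itemize}

\begin{lemma}\label{lem-density}
Let $u$ be a control with $|u_r|\le k(r)$, where $k$ is deterministic and $\int_0^Tk^2dr\le\theta^2$. Then
\[
\E|R^u-1|\le2\theta,\qquad
\E\Big|R^u-1+\int_0^T\<u_r,dW_r\>\Big|^2\le\theta^2(e^{\theta^2}-1).
\]
\end{lemma}

\begin{proof}
Let $\rho_r=\E_rR^u$. As $\rho_r^2\le e^{\theta^2}\E_rR^{2u}$, we have $\E(\rho_r-1)^2\le e^{\theta^2}-1$. Hence $\E|R^u-1|\le\min\{2,(e^{\theta^2}-1)^{1/2}\}\le2\theta$. The variable in the second estimate equals $-\int_0^T(\rho_r-1)\<u_r,dW_r\>$, so the It\^o isometry concludes the proof.
\end{proof}

\section{The forward-backward system and a priori estimates}\label{sec-fbsde}

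From now on Hypothesis \ref{hyp-forward} and the following one are in force.

\begin{hypothesis}\label{hyp-backward}
The functions $\phi:H\to\R$ and $\psi:[0,T]\times H\times\R\times\Xi\to\R$ are Borel. For some constants $K_\phi$, $K_\psi$ and $L\ge1$ we have $|\phi|\le K_\phi$, $|\psi(r,x,0,0)|\le K_\psi$ and
\[
|\psi(r,x,y,z)-\psi(r,x',y',z')|\le L\big(|x-x'|+|y-y'|+(1+|z|+|z'|)|z-z'|\big).
\]
\end{hypothesis}

This is the assumption of \cite{Mas} without the continuity of $\phi$. By \cite{Kob,LSM}, equation \eqref{backward} has a solution with $Y$ continuous, $|Y|\le C$ and $\E\int_t^T|Z_r|^2dr<\infty$; see \cite[Section 4]{BC} for cylindrical noise. As in \cite{Mas}, this bounded solution is the one meant throughout. It can be constructed from the increments of $W$ after time $t$, so
\[
v(t,x):=Y^{t,x}_t
\]
is deterministic. We abbreviate $\Psi_r=\psi(r,X_r,Y_r,Z_r)$ and note that $|\Psi_r|\le C(1+|Z_r|^2)$.

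The next lemma contains the standard facts on BMO martingales that we need \cite{Kaz}. We include a direct proof, in the spirit of \cite{CM}.

\begin{lemma}\label{lem-energy}
Fix $s<T$.
\begin{enumerate}
\item[(i)] Suppose that $dV_r=-f_r\,dr+\<\zeta_r,dW_r\>$ on $[s,T]$, with $|V_r|\le M$ and $|f_r|\le M\big((T-s)^{-1}+|\zeta_r|^2\big)$ for some $M>0$. Then $\E_r\int_r^T|\zeta_\sigma|^2d\sigma$, $r\in[s,T]$, is bounded by a constant depending only on $M$.
\item[(ii)] Let $\beta\ge0$ be predictable, with $\E_r\int_r^T\beta_\sigma^2d\sigma\le K$ for $r\in[s,T]$. Then $\E(\int_s^T\beta_r^2dr)^2\le2K^2$. If $b$ is predictable and $|b|\le\beta$, the stochastic exponential $\rho$ of $\int_s^\cdot\<b_r,dW_r\>$ defines a probability $\Q=\rho_T\P$, and $\E^\Q_s\int_s^T\beta_r^2dr\le2e^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The process $e^{4MV}$ lies between $e^{-4M^2}$ and $e^{4M^2}$, and its drift is at least $4M^2e^{4MV}\big(|\zeta|^2-(T-s)^{-1}\big)$. Localize and take conditional expectations.

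(ii) For the first claim, write $(\int_s^T\beta^2)^2=2\int_s^T\beta_r^2(\int_r^T\beta^2)\,dr$ and condition on $\calf_r$. Next, $S_r=\E_r\int_r^T\beta^2$ takes values in $[0,K]$, and $dS=-\beta^2dr+\<\eta,dW\>$ by martingale representation. Thus
\[
de^{-S}=e^{-S}\big(\beta^2-\<\eta,b\>+\tfrac12|\eta|^2\big)dr-e^{-S}\<\eta,dW-b\,dr\>,
\]
and the first bracket is at least $\beta^2/2$. Let $\sigma_n=T\wedge\inf\{r:\int_s^r\beta^2\ge n\}$. By Novikov's criterion $\Q_n=\rho_{\sigma_n}\P$ is a probability. Under $\Q_n$ the process $e^{-S_r}-\frac12e^{-K}\int_s^r\beta^2$, stopped at $\sigma_n$, is a bounded local submartingale, hence a submartingale. Therefore
\[
\E^{\Q_n}_s\int_s^{\sigma_n}\beta_r^2dr\le2e^K .
\]
By Markov's inequality, $\E\rho_T\ge\Q_n(\sigma_n=T)\ge1-2e^K/n$. So $\Q$ is a probability, and it agrees with $\Q_n$ on $\calf_{\sigma_n}$. Let $n\to\infty$ in the last display.
\end{proof}

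Applying (i) to $Y$ and (ii) to $\beta=|Z|$, we obtain
\begin{equation}\label{PsiL2}
\int_t^T|\Psi_r|\,dr\in L^2(\Omega).
\end{equation}
We come to the main estimate.

\begin{proposition}\label{prop-Lip}
Let $(X,Y,Z)$ and $(\bar X,\bar Y,\bar Z)$ solve \eqref{forward}--\eqref{backward} with initial data $(t,x)$ and $(\bar t,\bar x)$. For every control $u$ and every $s\in[t\vee\bar t,T)$,
\begin{equation}\label{Lip}
|\bar Y^u_s-Y_s|\le C(T-s)^{-1/2}\,|\bar X^u_s-X_s|\qquad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
By (S2) we may assume that $u=0$ on $(s,T]$. Then $X$ and $\bar X^u$ both solve the unshifted forward equation on $[s,T]$. Let $\Delta=\bar X^u-X$, and let $a,w$ be given by Lemma \ref{lem-coupling} with $\tau=T$. Put
\[
\kappa=\frac{|\Delta_s|}{\sqrt{T-s}},\qquad \hat u=u+\one_{\{\kappa\le1\}}w,\qquad
(\tilde X,\tilde Y,\tilde Z)=(\bar X^{\hat u},\bar Y^{\hat u},\bar Z^{\hat u}).
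\]
The indicator makes $\hat u$ a control. By (S2), $\tilde X_s=\bar X^u_s$ and $\tilde Y_s=\bar Y^u_s$, so we must show that $D=\tilde Y-Y$ satisfies $|D_s|\le C\kappa$.

By (S3) and pathwise uniqueness, on $[s,T]$ we have $\tilde X=X+a\Delta$ if $\kappa\le1$, and $\tilde X=X+\Delta$ otherwise. Hence, for $r\in(s,T]$,
\begin{equation}\label{three}
|\hat u_r|\le\frac{C(\kappa\wedge1)}{\sqrt{T-s}},\qquad
|\tilde X_r-X_r|\le C\kappa,\qquad
|D_T|\le2K_\phi\one_{\{\kappa>1\}}\le C\kappa .
\end{equation}
The process $\tilde Y$ is bounded by $C$ and has drift $-\psi(r,\tilde X,\tilde Y,\tilde Z)+\<\tilde Z,\hat u\>$. So Lemma \ref{lem-energy}(i) applies to both $Y$ and $\tilde Y$, and $\beta=L(1+|Z|+|\tilde Z|)$ satisfies the assumption of Lemma \ref{lem-energy}(ii) with $K=C$.

Taking difference quotients in $y$ and in $z$, we write
\[
\psi(r,X,\tilde Y,\tilde Z)-\psi(r,X,Y,Z)=\alpha D+\<b,\tilde Z-Z\>,\qquad|\alpha|\le L,\quad|b|\le\beta,
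\]
with $\alpha$ and $b$ predictable. Then $dD=-(\alpha D+g)\,dr+\<\tilde Z-Z,dW-b\,dr\>$, where
\[
g=\psi(r,\tilde X,\tilde Y,\tilde Z)-\psi(r,X,\tilde Y,\tilde Z)-\<\tilde Z,\hat u\>.
\]
By \eqref{three}, $|g|\le C\kappa\big((T-s)^{-1}+\beta^2\big)$. Let $\Q$ be as in Lemma \ref{lem-energy}(ii), and let $\Gamma_r=\exp\int_s^r\alpha$. Since $|\tilde Z-Z|\le\beta$, the stochastic integral in $d(\Gamma D)$ is a $\Q$-martingale. As $\kappa$ is $\calf_s$-measurable,
\[
|D_s|=\Big|\E^\Q_s\Big[\Gamma_TD_T+\int_s^T\Gamma_rg_r\,dr\Big]\Big|
\le C\kappa\Big(1+\E^\Q_s\int_s^T\beta_r^2dr\Big)\le C\kappa .\qedhere
\]
\end{proof}

Take $u=0$ and $(\bar t,\bar x)=(s,y)$ in \eqref{Lip}. This gives $|v(s,y)-Y^{t,x}_s|\le C(T-s)^{-1/2}|y-X^{t,x}_s|$ a.s. First choose $t=s$. Then, for general $t$, let $y$ approach $X^{t,x}_s(\omega)$ within a countable dense set. We obtain, for $t\le s<T$,
\begin{equation}\label{Markov}
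|v(s,y)-v(s,y')|\le C(T-s)^{-1/2}|y-y'|,\qquad Y^{t,x}_s=v(s,X^{t,x}_s)\quad\text{a.s.}
\end{equation}

\begin{proposition}\label{prop-Z}
We have $|Z^{t,x}_r|\le C(T-r)^{-1/2}$ a.e. Consequently $|\Psi_r|\le C/(T-r)$ a.e.
\end{proposition}

\begin{proof}
Fix $s\in(t,T)$ and a control $u$ vanishing outside $[t,s]$. Let $N_r=\int_t^r\<u_\sigma,dW_\sigma\>$. By (S1),
\[
\E\big[Y_s(1-R^{\eps u})\big]=\E\big[R^{\eps u}(Y^{\eps u}_s-Y_s)\big].
\]
Bound the right side by \eqref{Lip} and \eqref{gronwall}, divide by $\eps$, and let $\eps\downarrow0$ using Lemma \ref{lem-density}. The result is
\begin{equation}\label{dual}
|\E[Y_sN_s]|\le\ell_s\,\E\int_t^s|u_r|\,dr,\qquad\ell_s=C(T-s)^{-1/2}.
\end{equation}
Take a partition $(r_j)$ of $[t,s]$, and let $\delta_j$ denote increments over $(r_j,r_{j+1}]$. Since $\E[Y_{r_j}\delta_jN]=0$, the backward equation gives
\[
\E[Y_{r_{j+1}}\delta_jN]=\E\int_{r_j}^{r_{j+1}}\<Z_r,u_r\>\,dr-\E\Big[\delta_jN\int_{r_j}^{r_{j+1}}\Psi_r\,dr\Big].
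\]
Apply \eqref{dual} at time $r_{j+1}$ to the control $u\one_{(r_j,r_{j+1}]}$, and sum over $j$:
\[
\E\int_t^s\<Z_r,u_r\>\,dr\le\ell_s\,\E\int_t^s|u_r|\,dr+\E\Big[\max_j|\delta_jN|\int_t^T|\Psi_r|\,dr\Big].
\]
The last term vanishes as the mesh tends to $0$, by \eqref{PsiL2} and dominated convergence. The choice $u=\one_{\{|Z|>\ell_s\}}Z/|Z|$ on $[t,s]$ now shows that $|Z|\le\ell_s$ a.e.\ on $[t,s]$. Let $s$ run through the rationals.
\end{proof}

\section{The Bismut-Elworthy formula for a quadratic generator}\label{sec-Bismut}

The following statement contains \cite[Theorem 4.1]{Mas}. It assumes neither that $\psi$ is differentiable nor that $\phi$ is continuous.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp-forward} and \ref{hyp-backward}. Let $0\le t\le s<T$ and $1\le p<\infty$. The map $x\mapsto Y^{t,x}_s$ is G\^ateaux differentiable from $H$ to $L^p(\Omega)$, and for all $x,h\in H$
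\[
\E\big[\nabla_xY^{t,x}_sh\big]
=\E\int_s^T\psi(r,X^{t,x}_r,Y^{t,x}_r,Z^{t,x}_r)\,U^{h,t,x}_r\,dr
+\E\big[\phi(X^{t,x}_T)U^{h,t,x}_T\big],
\]
the integral being absolutely convergent. For $t<s=T$ the formula holds with $\nabla_x\E[Y^{t,x}_T]h$ on the left. It therefore holds as written whenever $\nabla_xY^{t,x}_Th$ exists in $L^1(\Omega)$.
\end{theorem}

\begin{proof}
Fix $t,x,h$ and write $U=U^{h,t,x}$. Let $(X,Y,Z)$ and $(\bar X,\bar Y,\bar Z)$ be the solutions starting at time $t$ from $x$ and from $x+\eps h$. Let $\Psi$ and $\bar\Psi$ be their generator processes. For $\tau\in(t,T]$, let $w=w(\eps,\tau)$ be the control of Lemma \ref{lem-coupling} for $\Delta=\bar X-X$, with $t$ as initial time. Set
\[
M_{\eps,\tau}=\big(R^{w(\eps,\tau)}-1\big)/\eps .
\]

\emph{Step 1: the weight.} We have $|w|\le C|\eps h|/(\tau-t)$. Divide \eqref{defw} by $\eps$ and let $\eps\to0$. By \eqref{chain} the two terms containing $F$ cancel in the limit, so
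\[
w_r/\eps\to-(\tau-t)^{-1}G^{-1}(r)\nabla_xX_rh\qquad\text{boundedly on }(t,\tau].
\]
Lemma \ref{lem-density}, with $\theta=C|\eps h|(\tau-t)^{-1/2}$, gives
\begin{equation}\label{weight}
M_{\eps,\tau}\to U_\tau\ \text{ in }L^2,\qquad\E|M_{\eps,\tau}|\le C|h|(\tau-t)^{-1/2}.
\end{equation}
For fixed $\eps$, the map $\tau\mapsto w(\eps,\tau)$ is continuous in $L^2(dr\otimes d\P)$, by bounded convergence. So $R^{w(\eps,\tau)}$ is continuous in $\tau$ in probability, and by Scheff\'e's lemma $M_{\eps,\tau}$ is continuous in $\tau$ in $L^1$.

\emph{Step 2: two exact identities.} By Lemma \ref{lem-coupling}, $\bar X^w=X$ on $[\tau,T]$. By Proposition \ref{prop-Lip} and the final condition, $\bar Y^w=Y$ on $[\tau,T]$. Comparing martingale parts, $\bar Z^w=Z$ and hence $\bar\Psi^w=\Psi$ a.e.\ on $[\tau,T]$. Now (S1) yields
\begin{equation}\label{idY}
\E[\bar Y_\tau-Y_\tau]/\eps=\E[Y_\tau M_{\eps,\tau}],
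\end{equation}
and also $\E[\bar\Psi_r-\Psi_r]/\eps=\E[\Psi_rM_{\eps,\tau}]$ for almost every $r\in(\tau,T)$. For almost every $r$, the latter holds for all rational $\tau\in(t,r)$, and $\Psi_r$ is bounded by Proposition \ref{prop-Z}. Letting $\tau\uparrow r$ we get
\begin{equation}\label{idPsi}
\E[\bar\Psi_r-\Psi_r]/\eps=\E[\Psi_rM_{\eps,r}]\qquad\text{for almost every }r\in(t,T).
\end{equation}

\emph{Step 3: the formula.} The case $s=T$ follows from \eqref{idY} with $\tau=T$ and \eqref{weight}. Let $t\le s<\tau<T$. Taking expectations in the two backward equations on $[s,\tau]$ and using \eqref{idY} and \eqref{idPsi}, we find
\[
\E[\bar Y_s-Y_s]/\eps=\E[Y_\tau M_{\eps,\tau}]+\int_s^\tau\E[\Psi_rM_{\eps,r}]\,dr .
\]
Since $\Psi$ is bounded on $[t,\tau]$, \eqref{weight} and dominated convergence give
\begin{equation}\label{local}
\nabla_x\E[Y^{t,x}_s]h=\E[Y_\tau U_\tau]+\E\int_s^\tau\Psi_rU_r\,dr .
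\end{equation}
Fix $m\in(s,T)$. By \eqref{boundU} and \eqref{PsiL2}, the variable $\big(1+\int_t^T|\Psi_r|dr\big)\sup_{[m,T]}|U|$ is integrable. This proves absolute convergence and, since $Y$ and $U$ have continuous paths, allows us to let $\tau\uparrow T$ in \eqref{local}. We obtain the asserted formula with $\nabla_x\E[Y^{t,x}_s]h$ on the left.

\emph{Step 4: differentiability of $Y_s$.} For $s=t$, the right side of \eqref{local} is linear and bounded in $h$. Thus $v(t,\cdot)$ is G\^ateaux differentiable on $H$ for every $t<T$. For $s\in[t,T)$, \eqref{Markov} and \eqref{chain} now give
\[
(Y^{t,x+\eps h}_s-Y^{t,x}_s)/\eps\to\nabla v(s,X^{t,x}_s)\,\nabla_xX^{t,x}_sh .
\]
The quotients are bounded by $C(T-s)^{-1/2}|h|$, so the convergence holds in every $L^p$, $p<\infty$. In particular the derivative commutes with the expectation.
\end{proof}

We close with the gradient estimate and the identification of $Z$, which correspond to \cite[Corollaries 4.2 and 4.3]{Mas}.

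\begin{corollary}\label{cor-gradient}
We have $|\nabla v(t,x)|\le C(T-t)^{-1/2}$. For each $h\in H$, the functions $v$ and $\nabla v\,h$ are continuous on $[0,T)\times H$.
\end{corollary}

\begin{proof}
The bound follows from \eqref{Markov}. For $t<\tau<T$, Proposition \ref{prop-Z} gives $|v(t,x)-\E v(\tau,X^{t,x}_\tau)|\le C(\tau-t)/(T-\tau)$. Together with \eqref{local} and \eqref{boundU}, it also gives
\begin{equation}\label{approx}
\big|\nabla v(t,x)h-\E[v(\tau,X^{t,x}_\tau)U^{h,t,x}_\tau]\big|\le C|h|\sqrt{\tau-t}\,/(T-\tau).
\end{equation}
For fixed $\tau$ both expectations are continuous on $[0,\tau)\times H$. Indeed, $v(\tau,\cdot)$ is bounded and Lipschitz, and $X^{t,x}$ and $\nabla_xX^{t,x}h$ depend continuously on $(t,x)$ in $L^2(\Omega;C([0,T];H))$, see \cite{FT}. Choosing $\tau$ close to a given $t_0$ shows that $v$ and $\nabla v\,h$ have arbitrarily small oscillation at $(t_0,x_0)$.
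\end{proof}

\begin{corollary}\label{cor-Z}
We have $Z^{t,x}_r=\nabla v(r,X^{t,x}_r)G(r)$ a.e.
\end{corollary}

\begin{proof}
Fix $h$ and $r\in[t,T)$, and let $N_\delta=\int_r^{r+\delta}\<G^{-1}(\sigma)h,dW_\sigma\>$. By \eqref{variation}, $\nabla_xX^{r,y}_\sigma h\to h$ as $\sigma\downarrow r$, uniformly in $y$ and $\omega$. By \eqref{dual}, we may therefore replace $U^{h,r,y}_{r+\delta}$ by $N_\delta/\delta$ in \eqref{approx}, at a cost that vanishes with $\delta$:
\[
\nabla v(r,y)h=\delta^{-1}\E\big[v(r+\delta,X^{r,y}_{r+\delta})N_\delta\big]+o(1),\qquad\text{uniformly in }y.
\]
Put $y=X^{t,x}_r$. By the flow property of $X$ and \eqref{Markov}, the expectation becomes $\E_r[Y_{r+\delta}N_\delta]$. By the backward equation and Proposition \ref{prop-Z}, this equals
\[
\E_r\int_r^{r+\delta}\<Z_\sigma,G^{-1}(\sigma)h\>\,d\sigma+O(\delta^{3/2}).
\]
The Lebesgue differentiation theorem for $L^2(\Omega)$-valued functions gives $\nabla v(r,X_r)h=\<Z_r,G^{-1}(r)h\>$ a.s., for almost every $r$. Let $h$ run through a countable dense set.
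\end{proof}

Substituting $Y_r=v(r,X_r)$ and $Z_r=\nabla v(r,X_r)G(r)$ in Theorem \ref{main} with $s=t$ gives the representation of $\nabla v$ in \cite[Theorem 5.1]{Mas}. For the uniqueness of mild solutions of the associated Kolmogorov equation and the applications to control, which we do not revisit, we refer to \cite{Mas}.

\end{document}
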